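\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Finite-Temperature Power-Law Phase with Extensive Zero-Point Entropy
in a Nearest-Neighbor Ising Antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a periodic two-dimensional lattice, built from odd rings and
corner-sharing triangles, on which the nearest-neighbor spin-1/2 Ising
antiferromagnet has a \emph{finite-temperature} transition into a
\emph{power-law} phase. No continuous degrees of freedom are needed. The phase
extends down to $T=0$, where the entropy per spin exceeds that of the
triangular antiferromagnet. We prove a power-law upper bound on the spin
correlations at every temperature, a power-law lower bound at low
temperatures, and exponential decay at high temperatures. These bounds fix the
transition temperature at $2J/(\ln L+O(1))$, where $L$ is the length of the
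rings.
\end{abstract}

\maketitle

\section{Introduction}

The ground states of Wannier's triangular Ising antiferromagnet carry an
entropy of $0.323$ per spin \cite{wannier}, and their spin correlations fall
off as $r^{-1/2}$ \cite{steph}. They can be pictured as a rough surface, whose
dislocations unbind at any $T>0$ and cut off the power law \cite{nhb}. Must a
power-law state with extensive entropy always be confined to $T=0$? Chandra,
Coleman and Ioffe \cite{cci} judged the entropic forces in discrete models too
weak to bind these defects, and added continuous $xy$ variables to stiffen the
surface. They inferred an intermediate ``classical spin liquid'' from a
continuity argument, since their simulations could not be equilibrated in the
liquid itself. In their model the liquid gives way to an ordered state at
still lower temperatures, and the entropy is then lost.

There is good evidence that discrete models can also support such phases. A
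link between ground-state entropy and algebraic order was proposed by Berker
and Kadanoff \cite{bk}. Coulomb-gas arguments and simulations indicate
critical phases in odd-state clock antiferromagnets \cite{cardy}, in the
spin-$S$ triangular antiferromagnet \cite{spinS}, in triangular films
\cite{films}, and in frustrated Ising models with second-neighbor couplings
\cite{nnn}. These results are not proofs. On the rigorous side, Fr\"ohlich and
Spencer \cite{fs} established a power-law phase in clock ferromagnets, but
these are unfrustrated and order at low temperatures. Theorems on interacting
dimers \cite{gmt} concern models in which defects are forbidden. We know of no
published proof that a frustrated Ising model has a power-law phase at $T>0$
together with an extensive zero-point entropy.

Here we give such a proof. We keep Wannier's Hamiltonian, with a single
antiferromagnetic coupling and no field, and change only the lattice. The
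resulting liquid occupies a whole interval of temperatures that includes
$T=0$. The main difficulty is that the thermal excitations are frustrated, so
the usual ferromagnetic correlation inequalities do not apply. We recover the
comparisons that we need from a positivity lemma for dilute excitations.

\section{The Discrete Model}\label{sec:model}

Let $L\ge3$ be odd and $n\ge2$ be even. At each site $x$ of the square lattice
we place a ring of $L$ Ising spins $s_{x,j}$, $j\in\mathbb Z_L$. For each bond
$xy$ of the square lattice and each $j$, we join $s_{x,j}$ to $s_{y,j}$ by a
\emph{sawtooth chain}. This is a path of $n$ bonds, each of which is the base
of a triangle with its own apex spin. The resulting lattice is periodic, has
coordination number at most ten, and has $L(4n-1)$ spins per cell. The
Hamiltonian is
\begin{equation}
H=J\sum_{\langle a b\rangle}s_as_b ,\qquad J>0, \label{ham}
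\end{equation}
where the sum runs over all bonds. We work in a square box $\Lambda$ with free
boundaries. At $T=0$ the Gibbs state is the uniform measure on ground states.

The chains can be summed out by the decoration transformation \cite{decor}.
Put $z=e^{-2J/T}$. Summing over an apex gives relative weights $1+z^2$ and $2$
to parallel and antiparallel base spins. A whole chain therefore contributes a
factor proportional to $e^{Kss'}$ between its end spins, where
\begin{equation}
\tanh K=t^{\,n},\qquad t=\frac{1-z^2}{3+z^2}\le\frac13 . \label{K}
\end{equation}
This coupling is entropic, and it stays finite as $T\to0$.

We call a ring bond with parallel spins a \emph{wall}. Since $L$ is odd, every
ring has an odd number $w$ of walls, and its relative weight is $z^{w-1}$. In a
ground state each ring has one wall and each triangle has one parallel bond. A
ring has $2L$ such states. A chain has $(3^n+ss')/2$ of them, so it can be
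satisfied for any end spins $s,s'$. The zero-point entropy per spin thus obeys
\begin{equation}
S_0\ \ge\ \frac{2}{4n-1}\,\ln\frac{3^n-1}{2}\ >\ 0.39 , \label{entropy}
\end{equation}
and it tends to $\frac12\ln3$ for the large lattices considered below.

We can now state our result. Let $\langle\cdot\rangle$ be any limit point of
the Gibbs states as $\Lambda\uparrow\mathbb Z^2$, and let $r=|u-v|\ge1$ be the
lattice distance between two rings $u$ and $v$.

\medskip\noindent\textbf{Theorem.}
\emph{For every $\eta>0$ there are constants $B_*$, $n_0$ and
$0<\Gamma_0<\Gamma_1$ with the following property. Let $n\ge n_0$ be even, let
$L$ be odd with $B_*3^n\le L\le2B_*3^n$, and put}
\begin{equation}
T_0=\frac{2J}{\ln(L/\Gamma_0)},\qquad T_1=\frac{2J}{\ln(L/\Gamma_1)} .
\end{equation}
\emph{Then the entropy satisfies (\ref{entropy}), and there are constants
$c,C,\eta'>0$, independent of $T$, such that}
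\begin{align}
\langle s_{u,j}s_{v,j}\rangle&\ \ge\ c\,r^{-\eta}
  &&\text{for }0\le T\le T_0, \label{lower}\\
|\langle s_{u,i}s_{v,j}\rangle|&\ \le\ C\,r^{-\eta'}
  &&\text{for all }T\ge0, \label{upper}\\
|\langle s_{u,i}s_{v,j}\rangle|&\ \le\ L\,2^{-r}
  &&\text{for }T\ge T_1. \label{expo}
\end{align}

The upper bounds extend to the chain spins, with different constants. Indeed,
given the rings, the chains are independent, and the mean of a chain spin is a
bounded linear function of the two end spins.

Besides the standard Ising bounds quoted in Sec.~\ref{sec:para}, the proof uses
three published results.
\begin{quote}
(A) In a classical $xy$ or clock ferromagnet with angles $\phi_x$, any two
functions $\cos(m\cdot\phi)$ with integer vectors $m$ have nonnegative
covariance \cite{ginibre}. Hence $\langle\cos(\phi_u-\phi_v)\rangle$ increases
with the coupling. It is also at least as large in the clock model as in the
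$xy$ model, since the former is the limit of an infinite $\cos N\phi_x$ field.

(B) For each $\eta>0$ there is a coupling $\kappa_\eta$ at which the $xy$
model on $\mathbb Z^2$, with free boundaries and bond weight
$e^{\kappa_\eta\cos(\phi_x-\phi_y)}$, has
$\langle\cos(\phi_u-\phi_v)\rangle\ge c\,r^{-\eta}$ \cite{fs}. An independent
proof for $\eta=1$ is given in Ref.~\cite{vel}.

(C) There is $b>0$ such that the discrete Gaussian model, with integer heights
and weight $\exp[-b\sum_{\langle xy\rangle}(h_x-h_y)^2]$, satisfies
\[
\langle\cos2\pi\xi(h_u-h_v)\rangle_{\rm DG}\le C_\xi\, r^{-\eta_\xi},
\qquad \eta_\xi>0,
\]
for every $\xi\in(0,1)$. This is the fractional-charge bound for the Villain
Coulomb gas \cite{fs}. The left side increases when sites, couplings or
boundary pinning are added \cite{fp}, so the bound holds uniformly in boxes
with free boundaries.
\end{quote}

Given $\eta$, we fix $B_*=\max(12\kappa_\eta,4)$ and $\Gamma_1=16B_*$. The
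natural variables are
\begin{equation}
B=KL,\qquad \Gamma=Lz .
\end{equation}
The conditions $T\le T_0$ and $T\ge T_1$ read $\Gamma\le\Gamma_0$ and
$\Gamma\ge\Gamma_1$. Equation (\ref{K}) gives $t\ge(1-z^2)^2/3$, and so
$t^n\ge3^{-n}(1-2nz^2)$. It follows that
\begin{equation}
K\le1\ \text{ and }\ B\le3B_*\ \text{ at all }T,\qquad
B\ge B_*/2\ \text{ if }\Gamma\le1 . \label{Brange}
\end{equation}

\section{The Height Representation}

The wall of an odd ring behaves as an angular variable, a fact that has been
used in other contexts \cite{rings}. Put $N=2L$ and
$\tau_x(j)=(-1)^js_{x,j}$. Then $\tau_x$ is a function on $\mathbb Z_N$ with
$\tau_x(j+L)=-\tau_x(j)$, and it changes sign $2w$ times. The ring ground
states are the $N$ translates of the square wave $\tau^0$, which equals $1$
for $0\le j<L$.

We describe a general ring state by a height $\theta_x\in\mathbb Z_N$ and a
label $o_x$,
\begin{equation}
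\tau_x(j)=\tau^{o_x}(j-\theta_x).
\end{equation}
The label $0$ denotes the square wave and has weight $p(0)=1$. There is one
further label for each ring state with $w\ge3$. Each such state is represented
exactly $N$ times, so we give these labels the weight $p(o)=z^{w(o)-1}/N$.
There are $2\binom Lw$ ring states with $w$ walls, and thus
\begin{equation}
\sum_{o:\,w(o)=w}p(o)\le\frac{\Gamma^{w-1}}{w!} . \label{rare}
\end{equation}

Define the overlap of two rings by
\begin{equation}
F_{oo'}(d)=\frac1N\sum_{j\in\mathbb Z_N}\tau^{o}(j-d)\,\tau^{o'}(j),
\end{equation}
and fix an orientation of each bond. The ring spins are then governed
\emph{exactly} by the weight
\begin{equation}
\prod_xp(o_x)\prod_{\langle xy\rangle}W_{o_xo_y}(\theta_x-\theta_y),
\qquad W_{oo'}=e^{BF_{oo'}} . \label{weight}
\end{equation}
Averaging over a common shift of all the heights gives
\begin{equation}
\langle s_{u,i}s_{v,j}\rangle_\Lambda
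=(-1)^{i+j}\,\big\langle F_{o_uo_v}(\theta_u-\theta_v+j-i)\big\rangle_\Lambda .
\label{corr}
\end{equation}

At $T=0$ only the label $0$ occurs, and $F_{00}(d)=1-2|d|/L$ for $|d|\le L$.
The ground states therefore form a solid-on-solid surface with weight
$e^{-2K|d|}$ for a step $d$, and with dislocations of Burgers vector $N$. The
Coulomb-gas picture \cite{nhb,cci} suggests that this surface is rough if
$K\ll1$, and that its dislocations are bound if $KL\gg1$. This motivates our
choice of $n$ and $L$, but is not used in the proof. The surface itself
carries an extensive entropy. Given the other heights, each value of
$\theta_x$ has probability at most $e^{8B}/N$, so the entropy per ring is at
least $\ln N-8B$.

We shall need a few properties of the overlap. Let $\nabla$ and $\Delta$ be the
first and second differences on $\mathbb Z_N$, and write $w=w(o)$,
$w'=w(o')$. Since $\|\nabla\tau^o\|_1=4w$,
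\begin{equation}
\begin{gathered}
|F_{oo'}|\le1,\qquad F_{oo'}(d+L)=-F_{oo'}(d),\\
\|\nabla F_{oo'}\|_\infty\le\frac{2\min(w,w')}{L},\qquad
\|\Delta F_{oo'}\|_1\le\frac{8ww'}{L} .
\end{gathered}\label{Fprop}
\end{equation}
Let $\hat f(k)=\sum_df(d)e^{-2\pi ikd/N}$ and $\omega_k=4\sin^2(\pi k/N)$, so
that $\widehat{\Delta f}=-\omega_k\hat f$. By antiperiodicity,
$\hat F_{oo'}(k)=0$ for even $k$. For odd $k$, the identity
$-\Delta F_{00}=(4/L)(\delta_0-\delta_L)$ and (\ref{Fprop}) give
\begin{equation}
\hat F_{00}(k)=\frac{8}{L\omega_k},\qquad
|\hat F_{oo'}(k)|\le ww'\,\hat F_{00}(k) . \label{Fhat}
\end{equation}
Finally, the reflection $\tau^{\bar o}(j)=\tau^o(L-1-j)$ fixes the label $0$,
preserves $w$, and satisfies
\begin{equation}
F_{\bar o\bar o'}(d)=F_{oo'}(-d). \label{refl}
\end{equation}

\section{The Ring Excitations}

At $T>0$ a finite fraction of the rings are excited, and their couplings are
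not ferromagnetic. The following lemma shows that such excitations cannot
spoil a positivity property if they are dilute. Its proof is Dobrushin's
induction for polymer gases \cite{dob}, carried out for operators.

Consider a finite graph, possibly with parallel edges, whose degrees are at
most five. Each vertex $x$ has a finite set of labels containing $0$, with
weights $p_x(o)\ge0$ and numbers $\rho(o)\ge1$, where $p_x(0)=\rho(0)=1$. An
involution $o\mapsto\bar o$ fixes $0$ and preserves $p_x$. Each edge $e=xy$
has its own Hilbert space, with operators $A_e(o,o')$ such that
\begin{equation}
A_e(0,0)=I,\qquad A_e(\bar o,\bar o')=A_e(o,o')^\dagger,\qquad
\|A_e(o,o')\|\le\rho(o)\rho(o') .
\end{equation}

\medskip\noindent\textbf{Lemma.}
\emph{If $\sum_{o\ne0}p_x(o)\rho(o)^5\le\epsilon_0\equiv1/4800$ for every
$x$, then}
\begin{equation}
Z=\sum_{\{o_x\}}\ \prod_xp_x(o_x)\bigotimes_{e=xy}A_e(o_x,o_y)
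\end{equation}
\emph{is a positive semidefinite operator.}
\medskip

To prove this, let $Z_U$ be the same sum restricted to labels that vanish
outside the vertex set $U$. It is Hermitian, and $Z_\emptyset=I$. We show by
induction on $|U|$ that
\begin{equation}
Z_U\ \ge\ \tfrac12Z_{U\setminus\{x\}}\ \ge\ 0\qquad\text{for all }x\in U.
\label{induct}
\end{equation}
We sort the terms with $o_x\ne0$ according to the connected cluster $C$ of
nonzero labels that contains $x$. If $C^+$ denotes $C$ together with its
neighbors, then
\begin{equation}
Z_U=Z_{U\setminus\{x\}}+\sum_{C:\ x\in C\subset U}\Phi_C\,Z_{U\setminus C^+},
\end{equation}
where $\Phi_C$ is the sum over labels that are nonzero exactly on $C$. The
operator $\Phi_C$ is Hermitian because of the involution, and
$\|\Phi_C\|\le\epsilon_0^{|C|}$. It acts only on the edges that touch $C$,
while $Z_{U\setminus C^+}$ acts as the identity on those edges. Since
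$|C^+|\le6|C|$, the induction hypothesis gives
\begin{equation}
\Phi_C\,Z_{U\setminus C^+}\ \ge\ -\epsilon_0^{|C|}Z_{U\setminus C^+}
\ \ge\ -(64\epsilon_0)^{|C|}Z_{U\setminus\{x\}} .
\end{equation}
A connected set of size $\ell$ containing $x$ is covered by a walk of
$2(\ell-1)$ steps from $x$, so there are at most $25^\ell$ such sets. Since
$\sum_{\ell\ge1}(1600\epsilon_0)^\ell=\frac12$, this proves (\ref{induct}) and
the lemma.

\section{The Liquid Phase}\label{sec:liquid}

We now prove (\ref{lower}). We take $\Gamma\le1$, so that $2\le B\le3B_*$ by
(\ref{Brange}). A function is called positive definite if its Fourier
coefficients are nonnegative. Products of such functions, and their
exponentials, are again positive definite.

We split the bond weight as
\begin{equation}
W_{oo'}=g_{00}\,g_{oo'},\qquad g_{oo'}=e^{\psi},\qquad
\psi=B\big(F_{oo'}-\tfrac12F_{00}\big).
\end{equation}
Here $g_{00}(d)=e^{B/2}q^{|d|}$ with $q=e^{-K}$. Summing the geometric series,
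and using $K\le1$ and $B\ge2$, we find
\begin{equation}
\hat g_{00}(k)
=\frac{e^{B/2}\,\big(1-(-1)^ke^{-B}\big)\,(1-q^2)}{(1-q)^2+q\,\omega_k}
\ \ge\ \frac{K}{K^2+\omega_k} . \label{g00}
\end{equation}
For general labels, (\ref{Fprop}) gives
\begin{equation}
|\psi|\le\tfrac32B,\qquad \|\nabla\psi\|_\infty\le3K\min(w,w'),\qquad
\|\Delta\psi\|_1\le12Kww' .
\end{equation}
Taylor's theorem gives
$|\Delta e^\psi|\le e^{3B/2}(|\Delta\psi|+\|\nabla\psi\|_\infty^2)$. With
$NK=2B$, it follows that
\begin{equation}
(K^2+\omega_k)\,|\hat g_{oo'}(k)|
\le K^2\|g_{oo'}\|_1+\|\Delta g_{oo'}\|_1
\le e^{3B/2}(12+20B)\,Kww' .
\end{equation}
Comparing with (\ref{g00}), we obtain
\begin{equation}
|\hat g_{oo'}(k)|\le R\,ww'\,\hat g_{00}(k),\qquad
R=e^{9B_*/2}(12+60B_*). \label{ghat}
\end{equation}
The constant $R$ does not depend on $L$.

We treat the observable in the same way. Let
\begin{equation}
f_{oo'}(d)=F_{oo'}(d)-\tfrac13\cos(2\pi d/N).
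\end{equation}
The subtracted term has Fourier coefficient $N/6$ at $k=\pm1$ and zero
elsewhere, while $\hat F_{00}(\pm1)\ge4N/\pi^2>N/3$. Thus $\hat f_{oo'}(k)$
vanishes for even $k$, and for odd $k$ equation (\ref{Fhat}) gives
\begin{equation}
\hat f_{00}(k)\ge\tfrac12\hat F_{00}(k)>0,\qquad
|\hat f_{oo'}(k)|\le3ww'\,\hat f_{00}(k). \label{fhat}
\end{equation}

Now consider the two functions
\begin{align}
\Psi(\theta)&=\sum_{\{o_x\}}\prod_xp(o_x)
  \prod_{\langle xy\rangle}g_{o_xo_y}(\theta_x-\theta_y),\\
\Psi_f(\theta)&=\sum_{\{o_x\}}f_{o_uo_v}(\theta_u-\theta_v)\prod_xp(o_x)
  \prod_{\langle xy\rangle}g_{o_xo_y}(\theta_x-\theta_y).
\end{align}
We expand every factor in Fourier modes and fix the mode $k_e$ on each edge.
The coefficient of this term in $\Psi$ is a positive number times the sum $Z$
of the lemma, with the scalars
$A_e(o,o')=\hat g_{oo'}(k_e)/\hat g_{00}(k_e)$. For $\Psi_f$ there is one extra
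edge $uv$, which carries $\hat f_{oo'}(k)/\hat f_{00}(k)$ with $k$ odd. The
required involution is the reflection (\ref{refl}). By (\ref{ghat}) and
(\ref{fhat}) we may take $\rho(o)=Rw(o)$ for $o\ne0$. Then (\ref{rare}) gives
\begin{equation}
\sum_{o\ne0}p(o)\rho(o)^5\le\Gamma^2R^5\sum_{w\ge3}\frac{w^5}{w!} .
\end{equation}
We choose $\Gamma_0\le1$ so that the right side is at most $\epsilon_0$ for
$\Gamma\le\Gamma_0$. The lemma then shows that \emph{both $\Psi$ and $\Psi_f$
are positive definite}.

This has two consequences. First, $\Psi_f\prod g_{00}$ is positive definite, so
its sum over $\theta$ is nonnegative. This says that
$\langle f_{o_uo_v}\rangle_\Lambda\ge0$, and by (\ref{corr})
\begin{equation}
\langle s_{u,j}s_{v,j}\rangle_\Lambda\ \ge\
\tfrac13\big\langle\cos(\phi_u-\phi_v)\big\rangle_\Lambda,
\qquad\phi_x=2\pi\theta_x/N .
\end{equation}
Second, the heights have the marginal weight
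\begin{equation}
\Psi\prod_{\langle xy\rangle}g_{00}
=\tilde\Psi\prod_{\langle xy\rangle}e^{(B/6)\cos(\phi_x-\phi_y)},
\qquad \tilde\Psi=\Psi\prod_{\langle xy\rangle}e^{Bf_{00}/2} .
\end{equation}
The function $\tilde\Psi$ is real and positive definite, so it is a
nonnegative combination of functions $\cos(m\cdot\phi)$. By (A), inserting it
into the clock ferromagnet with coupling $B/6$ can only increase
$\langle\cos(\phi_u-\phi_v)\rangle$. The clock correlation in turn dominates
the $xy$ correlation. Since $B/6\ge\kappa_\eta$, we arrive at
\begin{equation}
\langle s_{u,j}s_{v,j}\rangle_\Lambda\ \ge\
\tfrac13\big\langle\cos(\phi_u-\phi_v)\big\rangle^{xy}_{\Lambda,\kappa_\eta}
\qquad(0\le T\le T_0).
\end{equation}
Letting $\Lambda\uparrow\mathbb Z^2$ and using (B) proves (\ref{lower}).

\section{The Absence of Magnetic Order}\label{sec:order}

We next prove (\ref{upper}) for $\Gamma\le\Gamma_1$, by comparing the rings
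with the discrete Gaussian surface of (C). We use Ginibre's duplicated
variables, applied to two different models as in Wells' inequality
\cite{wells}.

With $b$ as in (C), put
\begin{equation}
M=\sum_{d\in\mathbb Z}e^{-bd^2},\qquad
\mu=\min_\varphi\sum_{d\in\mathbb Z}e^{-bd^2+i\varphi d} .
\end{equation}
Poisson summation shows that $\mu>0$. We choose $\lambda>0$ so that
$\sum_de^{-bd^2}(e^{\lambda|d|}-1)\le\mu/2$. Regarding $W_{oo'}$ as a periodic
function on $\mathbb Z$, we define a real symmetric operator on
$\ell^2(\mathbb Z)$ by
\begin{equation}
{\cal K}_{oo'}(a,a')=e^{-b(a-a')^2/4}\ W_{oo'}\Big(\frac{a+a'}2\Big)
\qquad(a\equiv a'\bmod2),
\end{equation}
with all other entries zero. Its row sums show that
$\|{\cal K}_{oo'}\|\le Me^B$.

We call a label \emph{smooth} if $w\le w_*\equiv\lambda L/6B_*$, and
\emph{rough} otherwise. For large $n$ the label $0$ is smooth. If $o$ and $o'$
are smooth, then (\ref{Brange}) and (\ref{Fprop}) give
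$|\nabla\ln W_{oo'}|\le\lambda$. With $d=(a-a')/2$ we can then write
\begin{equation}
{\cal K}_{oo'}(a,a')=\sqrt{W_{oo'}(a)}\ \ e^{-bd^2+\gamma(a,a')}\
\sqrt{W_{oo'}(a')},\qquad|\gamma(a,a')|\le\lambda|d| .
\end{equation}
Without $\gamma$, the middle factor is a convolution on each parity class and
is bounded below by $\mu$. The correction due to $\gamma$ is symmetric, with
absolute row sums at most $\mu/2$. Hence
\begin{equation}
{\cal K}_{oo'}\ \ge\ \tfrac12\mu e^{-B}\qquad(o,o'\text{ smooth}).
\label{Kpos}
\end{equation}

The observable again occupies an extra edge $uv$. Fix $i$, $j$ and a sign, and
let $G_{oo'}(d)=\pm F_{oo'}(d+j-i)$. Let $\chi(d)$ equal $1$ for $d\equiv0$
and $-1$ for $d\equiv L\pmod N$, and vanish otherwise. We define
\begin{equation}
{\cal Q}_{oo'}(a,a')=2N\chi\Big(\frac{a-a'}2\Big)
-G_{oo'}\Big(\frac{a+a'}2\Big)\qquad(a\equiv a'\bmod2),
\end{equation}
again with all other entries zero. This kernel changes sign when $a$ or $a'$
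is shifted by $N$, so it is determined by its block $0\le a,a'<N$. That block
is $2N$ times the identity, minus a symmetric $N\times N$ matrix with entries
bounded by one. Its spectrum therefore lies in $[N,3N]$ for all labels.

We claim that
\begin{equation}
{\cal Z}=\sum_{\{o_x\}}\prod_xp(o_x)\
\Big(\bigotimes_{\langle xy\rangle}{\cal K}_{o_xo_y}\Big)
\otimes{\cal Q}_{o_uo_v}\ \ge\ 0, \label{calZ}
\end{equation}
where ${\cal Q}$ stands for this block. Let $P\ge1$ be the total weight of the
smooth labels. At each site we use the identity
\begin{equation}
\sum_op(o)X(o)=\sum_{o^*\ \rm smooth}p(o^*)
\Big[X(o^*)+\sum_{o\ \rm rough}\frac{p(o)}PX(o)\Big].
\end{equation}
It suffices to treat one configuration of smooth labels $o_x^*$ at a time. We
let $o^*_x$ play the role of $0$ in the lemma, and take the trivial involution.
We multiply each edge operator on both sides by the inverse square root of its
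value at the labels $o^*$, which does not affect positivity. By (\ref{Kpos})
and the bound on ${\cal Q}$, the resulting operators have norm at most
$R'=\max(3,\,2Me^{6B_*}/\mu)$. We may thus take $\rho=R'$ on rough labels. By
(\ref{rare}), the hypothesis of the lemma holds provided that
\begin{equation}
R'^{\,5}\sum_{w>w_*}\frac{\Gamma_1^{w-1}}{w!}\le\epsilon_0 .
\end{equation}
The constants $R'$ and $\Gamma_1$ are fixed, while $w_*\to\infty$ with $n$. We
choose $n_0$ so that this condition holds and $L>\Gamma_1$. This proves
(\ref{calZ}).

It remains to convert (\ref{calZ}) into a correlation inequality. For
$\alpha\in\mathbb Z^\Lambda$ with $\alpha_u=0$, let $|\alpha\rangle$ be the
product basis vector with index $\alpha_x-\alpha_y$ on each edge $xy$. On the
extra edge we reduce the index modulo $N$, and include a factor $-1$ for each
shift by $N$. Then
\begin{equation}
\sum_{\|\alpha\|_\infty,\,\|\alpha'\|_\infty\le\ell}
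\langle\alpha|{\cal Z}|\alpha'\rangle\ \ge\ 0 \label{boxsum}
\end{equation}
for every $\ell$. Since $\Lambda$ is connected, a term vanishes unless
$\alpha\equiv\alpha'\pmod2$ at all sites. We may therefore write
$\alpha=\theta+h$ and $\alpha'=\theta-h$, with integer fields $\theta$ and $h$
that vanish at $u$. The term becomes
\begin{equation}
e^{-b\sum(h_x-h_y)^2}\sum_{\{o_x\}}\prod_xp(o_x)
\prod_{\langle xy\rangle}W_{o_xo_y}(\theta_x-\theta_y)\,
\big[2N\chi(h_u-h_v)-G_{o_uo_v}(\theta_u-\theta_v)\big].
\end{equation}
This is periodic in each $\theta_x$ and summable in $h$. We divide
(\ref{boxsum}) by $(2\ell+1)^{|\Lambda|-1}$ and let $\ell\to\infty$. By
dominated convergence, $\theta$ is averaged over a period and $h$ is summed
freely, so the two fields decouple. After normalizing we obtain
$\langle G\rangle_\Lambda\le2N\langle\chi(h_u-h_v)\rangle_{\rm DG}$. This holds
for both signs of $G$. Using (\ref{corr}) and the Fourier series of $\chi$, we
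conclude that
\begin{equation}
|\langle s_{u,i}s_{v,j}\rangle_\Lambda|\ \le\
4\sum_{\substack{0<k<N\\ k\ \rm odd}}
\Big\langle\cos\frac{2\pi k(h_u-h_v)}N\Big\rangle_{\rm DG} .
\end{equation}
By (C), each of these $L$ terms is bounded by a negative power of $r$. The
right side does not depend on $T$, so (\ref{upper}) holds for all $T\le T_1$.

\section{The Transition}\label{sec:para}

Once the chains are summed out, we have an Ising model with coupling $-J/T$
along the rings and $K$ between them. Its correlations are bounded in modulus
by those of the corresponding ferromagnet \cite{griffiths}. These are in turn
bounded by a sum over self-avoiding paths, in which each bond contributes the
hyperbolic tangent of its coupling \cite{saw}.

A path that makes $\ell$ steps between rings contains $\ell+1$ ring segments,
some of which may be empty. The sum over one segment is at most
\begin{equation}
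1+2\sum_{m\ge1}\tanh^m(J/T)=\frac1z=\frac L\Gamma .
\end{equation}
The sum over one step between rings is at most $4\cdot3^{-n}\le8B_*/L$. For
$\Gamma\ge\Gamma_1=16B_*$ we therefore have
\begin{equation}
|\langle s_{u,i}s_{v,j}\rangle_\Lambda|\ \le\
\frac L\Gamma\sum_{\ell\ge r}\Big(\frac{8B_*}\Gamma\Big)^\ell\ \le\ L\,2^{-r}.
\end{equation}
This is (\ref{expo}). It also gives (\ref{upper}) for $T\ge T_1$, and so
completes the proof of the theorem.

The correlation length is thus finite above $T_1$ and infinite below $T_0$. If
$T_c$ is the supremum of the temperatures at which it is infinite, then
\begin{equation}
T_c=\frac{2J}{\ln L+O(1)} ,
\end{equation}
where the error term is bounded uniformly in $n$ and $L$.

\section{Discussion}

We have shown that the nearest-neighbor Ising antiferromagnet, on a suitable
lattice, passes at a finite temperature from a paramagnet into a classical spin
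liquid. The two-spin correlations of the liquid lie between two power laws,
and they show no long-range order at any temperature. This strengthens the
proposal of Ref.~\cite{cci} in three ways: the phase is proved to exist, it
needs only Ising spins, and it survives to $T=0$ with its extensive entropy
intact. The lower bound (\ref{lower}) can also be made to decay more slowly
than Wannier's $r^{-1/2}$, by taking $\eta<1/2$.

Three features of the lattice are responsible:
\begin{quote}
\textsl{(i)} The couplings between rings are purely entropic, so the stiffness
of the surface, in units of $T$, stays finite as $T\to0$.\\
\textsl{(ii)} The Burgers vector $2L$ is large, so even a soft surface binds
its defects.\\
\textsl{(iii)} The thermal excitations respect the rotation and reflection
symmetry of the rings, and can be absorbed by the lemma.
\end{quote}
Thus the weakness of entropic forces found on the triangular lattice is a
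property of that lattice, and is not shared by all discrete models.

The liquid does not require fine tuning. At $0<T\le T_0$, add any interaction
between neighboring rings, of either sign and involving any number of spins,
that is invariant under joint translations and reflections of $\tau_x$ and
$\tau_y$. Suppose that its size is at most $\delta T/L^2$, where $\delta$ is a
small constant depending on $B_*$. It then changes each $\hat g_{oo'}(k)$ by
at most $K/10\le\frac12\hat g_{00}(k)$, and changes $\ln W_{oo'}$ by
$O(L^{-2})$. The arguments of Secs.~\ref{sec:liquid} and \ref{sec:order} apply
with $R$, $R'$, $w_*$ and $\Gamma_0$ altered by constant factors, so both
power-law bounds persist.

Several questions remain. Our lattice is nonplanar and has a large unit cell,
and the theorem makes no statement about the particular $xy$ Hamiltonian of
Ref.~\cite{cci}. The exponents in (\ref{lower}) and (\ref{upper}) do not
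match. We expect a single Kosterlitz-Thouless transition between $T_0$ and
$T_1$, but we have not proved this. It would be interesting to know how short
the rings can be made, and whether a comparable phase exists in a fully
three-dimensional frustrated magnet.

\end{document}
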